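# Determining Massive Feynman Integrals Using Complete Monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that differential equations and complete monotonicity (CM) determine every scalar Feynman integral with massive propagators. Ditsch, Henn and Raman combined these ingredients into a linear program and found two-sided bounds for banana integrals up to four loops, within a window of the Euclidean region. We add the mixed derivatives with respect to the masses and the overall scale. For every graph, planar or not, and at every interior Euclidean point, both bounds then converge geometrically, in all but finitely many of the dimensions where the integral is finite. A second linear program removes this exception: it converges geometrically in every dimension, for every coefficient of the expansion in the dimensional regulator. The only input values are products of one-loop tadpoles. For equal-mass banana integrals we obtain the exact rate of convergence, at all loop orders and throughout the Euclidean region.

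## 1 Introduction

Differential equations are one of the main tools for computing multi-loop Feynman integrals. They leave a finite number of constants undetermined, and finding these is often the hardest step. Which general properties of a Feynman integral suffice to single it out among all solutions?

Several approaches exist. Regularity at pseudo-thresholds is a traditional source of conditions [1], and the auxiliary mass flow obtains the constants recursively from large-mass limits [2]. Henn's recent algorithm [3] imposes analyticity and restricts the exponents at singular points. It fixes all constants but the normalization in demanding examples, and ref. [3] asks under which assumptions such properties suffice in general.

Another approach uses positivity, which gives rigorous bounds from data at a single point. Zeng [4] combined positivity of the integrand with integration-by-parts identities, also for the expansion in $\epsilon$. Ditsch, Henn and Raman [5] imposed the CM property [6] in one variable on the solutions of the differential equations. They found two-sided bounds in a window of the Euclidean region, and only a lower bound elsewhere. They also proved a Stieltjes property for a class of planar integrals. Brochet et al. [7] extended it to non-planar graphs and strengthened the bootstrap by Hankel constraints.

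These methods come without a general guarantee of convergence, and they can fail. The Stieltjes bootstrap fails when a homogeneous solution is itself Stieltjes [7, 8]. For a bootstrap in Feynman-parameter space, Keren [8] gave a criterion for convergence and proved that the upper bound for the four-dimensional kite, with or without masses, is infinite at all orders. He restored convergence for the massless kite, without a rate, and described the general question as open. For the related moment hierarchies that compute volumes, algebraic rates are known [9].

In this paper we construct a positivity bootstrap that provably converges for all graphs with massive propagators. We start from a remark in ref. [5], that CM in the mass might give further restrictions, and obtain three results.

- With mixed derivatives included, the linear program converges geometrically at every interior Euclidean point, apart from finitely many dimensions. No planarity or Stieltjes exponent condition is needed.
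- An extended linear program converges geometrically in every dimension and at every order in $\epsilon$. This covers the massive kite in four dimensions, and the Laurent expansion that ref. [5] left for future work.
- For equal-mass banana integrals the usual one-variable differential equation suffices, and we find the exact rate at all loop orders.

The proof uses parametric annihilators [10] and dimension shifts [11] to show that only one solution, up to normalization, is analytic when all squared masses have large real part. The other solutions have exponentially growing Taylor coefficients, which positivity forbids. This last mechanism is familiar from minimal solutions of recurrences [12].

Section 2 sets up the linear programs and works out an example. Section 3 proves convergence, Section 4 treats the banana integrals, and Section 5 discusses limitations and extensions.

## 2 The complete monotonicity bootstrap with mass derivatives

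### 2.1 Complete monotonicity and homogeneity

Consider a connected graph with $n$ edges, $L\ge1$ loops and positive integer propagator powers $\nu_e$. We fix real external invariants and treat the squared masses $z_e$ as independent variables. The Symanzik polynomials are $U$ and $F=F_0+U\sum_e z_e\alpha_e$, and the Schwinger representation reads

$$
I(D;z)=\int d^n\alpha\; e^{-z\cdot\alpha}\,g\,\chi_0,\qquad g=U^{-D/2}e^{-F_0/U},\qquad \chi_0=\prod_e\frac{\theta(\alpha_e)\,\alpha_e^{\nu_e-1}}{(\nu_e-1)!}. \tag{2.1}
$$

We want its value at $z_*=(m_1^2,\dots,m_n^2)$. Our only kinematic assumption is that there are numbers $\mu_e$ with

$$
0\le\mu_e<m_e^2,\qquad F(\alpha;\mu)\ge0\quad\text{for all }\alpha\ge0. \tag{2.2}
$$

This holds at every interior point of the Euclidean region with positive masses. By power counting [13], the integral converges and is holomorphic in the tube

$$\mathcal H=\{z:\ \operatorname{Re}z_e>\mu_e\ \text{for all }e\}$$

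when $D<D_*$. Here $D_*$ is the minimum of $2\sum_{e\in\gamma}\nu_e/L_\gamma$ over subgraphs $\gamma$ with $L_\gamma\ge1$ loops. In particular $\omega=\sum_e\nu_e-LD/2$ is positive.

For any function $w$ holomorphic at $z_*$, define a homogeneous function of $y=(y_0,\dots,y_n)$ and its Taylor coefficients by

$$
\hat w(y)=y_0^{-\omega}\,w\big(z(y)\big)=\sum_{k\in\mathbb N_0^{n+1}}a_k(w)\prod_{i=0}^n(1-y_i)^{k_i},\qquad z_e(y)=\mu_e+(m_e^2-\mu_e)\frac{y_e}{y_0}. \tag{2.3}
$$

Each $a_k(w)$ is a linear combination of derivatives of $w$ at $z_*$, of order at most $|k|=\sum_i k_i$. Rescaling $\alpha$ in eq. (2.1) gives

$$
\hat I(y)=\int d^n\alpha\;\chi_0\,U^{-D/2}\,e^{-\sum_i y_iB_i},\qquad B_0=\frac{F(\alpha;\mu)}{U},\qquad B_e=(m_e^2-\mu_e)\alpha_e. \tag{2.4}
$$

All $B_i$ are non-negative. Hence $\hat I$ is CM in the multivariate sense of ref. [6], and $a_k(I)\ge0$.

Setting all $y_i$ equal in eq. (2.3) gives, for every $w$, the sum rule

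$$
\sum_{|k|=l}a_k(w)=\frac{(\omega)_l}{l!}\,w(z_*). \tag{2.5}
$$

Non-negative coefficients therefore grow at most polynomially in $l$. This upper bound is what CM in a single variable lacks.

### 2.2 Differential equations, dimension shifts and tadpoles

Fix a real $D_0<D_*$ and an order $J\ge0$. We set $D=D_0-2\epsilon$ and work modulo $\epsilon^{J+1}$, writing $w=\sum_{j\le J}\epsilon^jw^{(j)}$. The exponent $\omega$ in eq. (2.3) is expanded as well. The case $J=0$ is that of a fixed dimension.

Differential operators have numerical coefficients in the field generated by the external invariants and, once it is fixed, by $D_0$. For rational input this field is $\mathbb Q$, so the equations contain no transcendental information.

*Differential equations.* The functions $\epsilon^j\partial_z^kI$ span a finite-dimensional space over the rational functions of $z$. A basis $\mathbf f$ chosen among them, with $f_1=I$, obeys

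$$
\partial_{z_e}\mathbf f=A_e(z)\,\mathbf f. \tag{2.6}
$$

This system has regular singularities. Explicitly, let $Q(z)$ be a common denominator of the matrices $A_e$. A solution $\mathbf w$ that is single-valued on an open semi-algebraic subset of $\{Q\ne0\}$ satisfies there

$$
|\mathbf w(z)|\le C\big(1+|z|+|Q(z)|^{-1}\big)^a \tag{2.7}
$$

for some $C$ and some integer $a$. Appendix A derives these standard facts in the form we need.

Let $W$ be the space of germs $w$ at $z_*$ that satisfy all linear differential equations obeyed by $I$ with coefficients polynomial in $\epsilon$ and $z$. Replacing $I$ by $w$ in $\mathbf f$ gives a solution of eq. (2.6), so $W$ is finite-dimensional. We fix any norm on it. For $J=0$ and $Q(z_*)\neq0$, coordinates on $W$ are simply trial values of the basis integrals at $z_*$, as in ref. [5]. We also allow $Q(z_*)=0$, which can happen for equal masses.

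*Dimension shifts.* Eq. (2.1) implies $I(D-2)=U(-\partial_z)I(D)$ [11]. This relation can be inverted. For variable $D$, the derivatives of $I$ span a finite-dimensional space over the rational functions of $D$ and $z$. The shift $D\to D-2$ maps this space into itself and preserves linear independence, so it is onto. Clearing denominators gives

$$
b(D)\,q(D,z)\,I(D;z)=P(D,z,\partial_z)\,I(D-2;z), \tag{2.8}
$$

where $b,q,P$ are non-zero polynomials and $q$ has no factor depending on $D$ alone. We fix one such relation and define

$$
p=p(D_0)=\text{number of zeros of $b$ in }\{D_0,D_0-2,D_0-4,\dots\}, \tag{2.9}
$$

counted with multiplicity. Then $p\le\deg b$, and $p=0$ for all but finitely many $D_0<D_*$.

*Tadpoles.* The Laplace transform in eq. (2.1) turns $\partial_{\alpha_e}$ into $z_e$ and $\alpha_e$ into $-\partial_{z_e}$, provided derivatives are taken in the sense of distributions on $\mathbb R^n$. We will repeatedly use the following fact (ref. [14], Theorem 2.3.3):

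(∗) A distribution of order at most $k$ is annihilated by the $(k+1)$-th power of any smooth function that vanishes on its support.

On the open set $\Omega=\{\alpha\in\mathbb R^n:U>0\}$, let $\nabla_e=g\,\partial_{\alpha_e}\,g^{-1}$. Choose a spanning tree $T$ and put $\nu_T=\sum_{e\in T}\nu_e$. For $\kappa\ge2\nu_T$ the operator $U^\kappa\prod_{e\in T}\nabla_e^{\nu_e}$ has polynomial coefficients. When $\alpha_e=0$ for all $e\in T$, we have $U=\prod_{e\notin T}\alpha_e$ and $F_0=0$. On $\Omega$, therefore,

$$
U^\kappa\prod_{e\in T}\nabla_e^{\nu_e}\,(g\chi_0)=\prod_{e\in T}\delta(\alpha_e)\prod_{e\notin T}\frac{\theta(\alpha_e)\,\alpha_e^{\nu_e+\kappa-D/2-1}}{(\nu_e-1)!}. \tag{2.10}
$$

The right-hand side is a measure on $\mathbb R^n$, because the loop in $T\cup\{e\}$ gives $D_0/2<\nu_e+\nu_T$. For $\kappa=2\nu_T$ the two sides thus differ by a distribution of order at most $\nu_T$, supported in $\{U=0\}$. By (∗), eq. (2.10) holds on all of $\mathbb R^n$ for $\kappa=3\nu_T+1$. Its Laplace transform defines a differential operator $\mathcal T$ in $z$ with

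$$
\mathcal T I=\tau(z):=\prod_{e\notin T}\frac{\Gamma(\nu_e+\kappa-D/2)}{\Gamma(\nu_e)}\;z_e^{D/2-\nu_e-\kappa}. \tag{2.11}
$$

This product of tadpoles will fix the normalization. Its value at $z_*$ is non-zero at $\epsilon=0$.

### 2.3 Two linear programs

**Program A** works at fixed dimension, $J=0$. Its unknown is a real $w\in W$, subject to

$$
(\mathcal Tw)(z_*)=\tau(z_*),\qquad a_k(w)\ge0\quad\text{for }|k|\le N. \tag{2.12}
$$

The true integral is feasible. Minimizing and maximizing $w(z_*)$ therefore bounds $I(z_*)$ for every $N$.

The coefficients $I^{(j)}$ need not be CM, since their integrands contain $(\log U)^j/j!$. They are, however, dominated by CM functions. Choose a rational $\eta>0$ with $D_0+2\eta<D_*$ and $p(D_0\pm2\eta)=0$. Since $\eta^j|\log U|^j/j!\le U^\eta+U^{-\eta}$, eq. (2.4) shows that

$$
\hat I(D_0+2\eta)+\hat I(D_0-2\eta)\pm\eta^j\,[\epsilon^j]\,\hat I(D_0-2\epsilon)\quad\text{is CM}, \tag{2.13}
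$$

where $[\epsilon^j]$ extracts a coefficient.

**Program B** has as unknowns a real $w\in W$, at order $J$, and two feasible points $w_\pm$ of Program A in the dimensions $D_0\pm2\eta$. The further constraints are

$$
(\mathcal Tw)(z_*)=\tau(z_*),\qquad \eta^j\,\big|[\epsilon^j]\,a_k(w)\big|\le a_k(w_+)+a_k(w_-)\quad\text{for }j\le J,\ |k|\le N. \tag{2.14}
$$

These are linear, and the true integrals satisfy them by eq. (2.13).

### 2.4 Pedagogical example

The equal-mass bubble in $D=2$, with unit mass and Euclidean squared momentum $x$, obeys

$$x(x+4)f'+(x+2)f=2.$$

For $x>0$, ref. [5] found only a lower bound. The equal-mass version of eq. (2.3) at a point $x_*$ is $\hat f=y_0^{-1}f\big((x_*+4)y_1/y_0-4\big)$, see Section 4. With $c_l=(-1)^l(x_*+4)^lf^{(l)}(x_*)/l!$, one finds

$$a_{(i,j)}=\binom{i+j}{j}\sum_l(-1)^l\binom il\,c_{j+l}.$$

At $x_*=1$ the differential equation gives $c_0=f$, $c_1=3f-2$, $c_2=11f-9$ and $c_3=45f-115/3$. The inequalities for $N=1,2,3$ reduce to

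$$
\tfrac23\le f\le1,\qquad \tfrac56\le f\le\tfrac78,\qquad \tfrac{67}{78}\le f\le\tfrac{44}{51}.
$$

The exact value is $\frac4{\sqrt5}\log\frac{1+\sqrt5}2=0.8608\ldots$. Section 4 shows that the asymptotic gain is a factor of 9 per order.

The bubble also shows that exceptional dimensions do occur. For $D=3$ and $x>0$,

$$
I=2\sqrt{\pi/x}\;\arctan\frac{\sqrt x}{\sqrt{z_1}+\sqrt{z_2}}.
$$

Continuation around a branch point of the arctangent adds a constant to $I$ and leaves $\tau$ unchanged. Hence $w=1$ lies in $W$ and satisfies $\mathcal Tw=0$. Since $\hat w=y_0^{-1/2}$ is CM, $I+\lambda$ is feasible for all $\lambda\ge0$, and Program A has no upper bound. Program B is designed to remove such solutions.

## 3 Proof of convergence for massive Feynman integrals

### 3.1 Analyticity singles out the Feynman integral

Suppose that $w\in W$ extends holomorphically to the tube $\mathcal H$. We identify $w$ in four steps.

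1. *Polynomial growth.* By eq. (2.7), $Q^aw$ is polynomially bounded on $\mathcal H$. Let $d=\deg Q$, and choose a unit vector $v$ at which the top-degree part of $Q$ takes a value $q_0\ne0$. For each $z$, the polynomial $\zeta\mapsto Q(z+\zeta v)$ has $d$ roots and leading coefficient $q_0$. One of the $d+1$ circles $|\zeta|=i/(2d+2)$, $1\le i\le d+1$, has distance at least $1/(4d+4)$ from all roots. On that circle $|Q|\ge|q_0|(4d+4)^{-d}$. The maximum principle now gives $|w(z)|\le C(1+|z|)^{a'}$ for some integer $a'$, whenever all $\operatorname{Re}z_e\ge\mu_e+1$.

2. *Laplace representation.* The function $w/\prod_e(z_e-\mu_e)^{a'+2}$ is integrable in the imaginary directions. Its inverse Laplace transform is continuous and exponentially bounded. Moving the contours to the right shows that it vanishes outside the orthant $\alpha\ge0$. Hence $w$ is the Laplace transform of a distribution $\phi$ of finite order, supported in that orthant.

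3. *The region $U>0$.* Let $E_e=\alpha_e\nabla_e-\nu_e+1$. The distribution $U^2E_e(g\chi_0)$ has order at most one and is supported in $\{U=0\}$. By (∗), $U^4E_e$ annihilates $g\chi_0$. Its Laplace transform is a differential equation for $I$, and so it holds for $w$. By injectivity of the transform, $U^4E_e\phi=0$. On $\Omega$, the distribution $\chi=\phi/g$ therefore obeys
$$
\partial_{\alpha_e}(\alpha_e\chi)=\nu_e\chi\qquad\text{for all }e. \tag{3.1}
$$
In the open orthant this forces $\chi=c\chi_0$, where $c$ depends on $\epsilon$ only. The difference $\chi'=\chi-c\chi_0$ satisfies eq. (3.1) on $\Omega$ and is supported where $\Pi=\prod_e\alpha_e$ vanishes. The identity $\partial^K\alpha^K=(\partial\alpha)(\partial\alpha+1)\cdots(\partial\alpha+K-1)$ gives
$$
\prod_e(\nu_e)_K\;\chi'=\prod_e\partial_{\alpha_e}^K\,\big(\Pi^K\chi'\big).
$$
The right-hand side vanishes for large $K$, by (∗). Thus $\phi=c\,g\chi_0$ on all of $\Omega$.

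4. *Terms supported on $U=0$.* Put $\psi=w-cI\in W$. Step 3 and (∗) give $U(-\partial_z)^K\psi=0$ for some $K$. Iterating eq. (2.8) $K$ times and clearing denominators yields
$$
q_K(D,z)\prod_{i=0}^{K-1}b(D-2i)\;I=P_K(D,z,\partial_z)\,U(-\partial_z)^K I, \tag{3.2}
$$
where $q_K$ is a product of powers of the $q(D-2i,z)$. This is a differential equation for $I$, so it holds for $\psi$, and then its right-hand side vanishes. Since $q_K(D_0,z)\not\equiv0$, the factor $q_K$ is invertible as a series in $\epsilon$ for generic $z$. The product of the factors $b$ vanishes at $\epsilon=0$ to order at most $p$, whatever the value of $K$. Hence $\epsilon^p\psi=0$.

These steps establish the following result.

> **Theorem 1 [Uniqueness of the analytic solution].** If $w\in W$ extends holomorphically to $\mathcal H$, then $\epsilon^pw=\epsilon^p\,c(\epsilon)\,I$ modulo $\epsilon^{J+1}$. In particular, for all but finitely many fixed $D<D_*$, the Feynman integral is, up to a constant factor, the only solution of its differential equations in the masses that is holomorphic in $\mathcal H$.

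The constant solution of Section 2.4 is a term supported on $U=0$, much like the Dirac measures of ref. [8]. Step 4 shows that such terms can affect only the last $p$ orders of a truncated $\epsilon$-expansion.

### 3.2 Bounded Taylor coefficients imply approximate analyticity

We begin with one variable.

**Lemma.** Let $\mathcal L$ be a linear ordinary differential operator with polynomial coefficients, for which $\zeta=0$ is a regular or regular singular point. Let $S$ be the space of its solutions $u=\sum_lu_l\zeta^l$ that are holomorphic at $0$. For $0<r\le1$, let $S_r$ consist of those that extend holomorphically to $|\zeta|<r$. Then there are $C$, $N_0$ and $r'<r$ such that

$$
\operatorname{dist}(u,S_r)\le C\,r'^N\max_{l\le N}|u_l|\qquad\text{for all }u\in S,\ N\ge N_0. \tag{3.3}
$$

*Proof.* Let $d$ be the order of $\mathcal L$ and $\ell(\zeta)$ its leading coefficient. Let $M=\max_{l\le N}|u_l|$, and let $t_N$ be the Taylor polynomial of $u$ of degree $N$. The polynomial $\mathcal Lt_N=-\mathcal L(u-t_N)$ has degree at most $N+O(1)$ and vanishes to order $N+1-d$. It thus has a bounded number of terms, and

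$$|\mathcal Lt_N|\le CN^dM\,|\zeta|^{N+1-d}\qquad\text{for }|\zeta|\le1.$$

Choose $0<\zeta_1<r$ such that $\ell$ has no zero in $0<|\zeta|\le\zeta_1$. Let $\gamma$ be a loop in $|\zeta|<r$, based at $\zeta_1$, that avoids the zeros of $\ell$. Let $\mathbf e$ collect the derivatives of $u-t_N$ of order less than $d$, and let $\Psi$ be a Wronskian matrix of $\mathcal L$. Along the segment from $0$ to $\zeta_1$ followed by $\gamma$, variation of constants gives

$$
\mathbf e(\zeta)=-\Psi(\zeta)\int_0^\zeta\Psi^{-1}\,(0,\dots,0,1)^{\mathsf T}\;\frac{\mathcal Lt_N}{\ell}\,d\zeta'.
$$

For large $N$ there is no integration constant, because $\Psi^{-1}$ grows at most like a fixed power at $0$, while $\mathbf e=O(\zeta^{N+2-d})$. Therefore $|\mathbf e|\le C_\gamma N^dM\,(\max_\gamma|\zeta|)^N$ on $\gamma$.

Consider the following linear functionals on $S$: the change of a derivative of $u$ of order less than $d$ after continuation along $\gamma$, and the integrals $\int_\gamma\zeta^iu\,d\zeta$ with $i\ge0$. They vanish on polynomials, so we may evaluate them on $u-t_N$. Each is thus bounded by $Cr'^NM$ for some $r'<r$.

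If all these functionals vanish, for all $\gamma$, then $u$ is single-valued and has no principal part at any singular point of the disc. Their common kernel is therefore $S_r$. As $S$ is finite-dimensional, finitely many of them have the same common kernel. The sum of their absolute values is a norm on $S/S_r$, which proves eq. (3.3). ∎

We now return to $W$. For $v\in\mathbb C^{n+1}$ with all $|v_i|<1$, set

$$
w_v(\zeta)=\hat w(\mathbf 1-\zeta v)=\sum_lH_l(v)\,\zeta^l,\qquad H_l(v)=\sum_{|k|=l}a_k(w)\,v^k.
$$

The coefficients with $l\le N$ are bounded by

$$
M_N(w)=\max_{l\le N,\;j\le J}\ \sum_{|k|=l}\big|[\epsilon^j]\,a_k(w)\big|.
$$

For almost every $v$, the rational curve $z(\mathbf 1-\zeta v)$ does not lie in $\{Q=0\}$. We restrict eq. (2.6) to this curve and include the factor $y_0^{-\omega}$. The result is a rational system in $\zeta$, which by eq. (2.7) is at worst regular singular at $0$. The $\epsilon$-coefficients of all $w_v$, $w\in W$, thus solve one equation of the type in the Lemma. Let $\|w\|_v$ be the sum of their distances to $S_1$. This is a seminorm on $W$, and for large $N$

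$$
\|w\|_v\le C_v\,r_v^N\,M_N(w),\qquad r_v<1. \tag{3.4}
$$

We claim that if all these seminorms vanish, then $w$ extends to $\mathcal H$. The argument is that of Hartogs, applied to each $\epsilon$-coefficient.

The functions $\max\big(0,l^{-1}\log|H_l|\big)$ are plurisubharmonic. They are uniformly bounded on the unit polydisc, because the series (2.3) converges near $y=\mathbf 1$. They tend to zero almost everywhere, because $w_v$ is holomorphic in the unit disc. By dominated convergence and the sub-mean-value inequality, they tend to zero uniformly on compact subsets. Since $H_l$ is homogeneous of degree $l$, the series $\sum_lH_l$ converges locally uniformly. Hence $\hat w$ is holomorphic in the polydisc $|y_i-1|<1$.

If all $\operatorname{Re}y_e>0$, the point $\lambda(1,y_1,\dots,y_n)$ lies in this polydisc for small $\lambda>0$. By homogeneity, $\lambda^\omega\hat w(\lambda,\lambda y_1,\dots,\lambda y_n)$ does not depend on $\lambda$. It provides the extension of $w$ to $\mathcal H$.

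### 3.3 Convergence of the linear programs

Define a linear map on $W$ by

$$
\Lambda w=\epsilon^p\Big(w-\frac{(\mathcal Tw)(z_*)}{\tau(z_*)}\,I\Big).
$$

By Section 3.2, Theorem 1 and eq. (2.11), $\Lambda$ vanishes on the common kernel of the seminorms $\|\cdot\|_v$. Finitely many seminorms already have this kernel, and a multiple of their sum dominates $\|\Lambda w\|$. Eq. (3.4) then gives an $r_0<1$ such that

$$
\|\Lambda w\|\le C\,r_0^N\,M_N(w)\qquad\text{for all }w\in W\text{ and all large }N. \tag{3.5}
$$

For a feasible point of either program, $\Lambda w=\epsilon^p(w-I)$. It remains to bound $M_N(w)$.

- *Program A, with $p=0$.* Positivity and the sum rule (2.5) give
$$M_N(w)\le CN^\omega w(z_*)\le C'N^\omega\big(1+\|w-I\|\big).$$
We insert this into eq. (3.5). For large $N$ the term containing $\|w-I\|$ can be absorbed on the left, and $\|w-I\|=O(N^\omega r_0^N)$.

- *Program B.* By the previous case, $w_\pm(z_*)$ are bounded for large $N$. Eqs. (2.14) and (2.5) then bound $M_N(w)$ by a fixed power of $N$, and eq. (3.5) applies directly.

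Powers of $N$ can be absorbed by increasing $r_0$ slightly. This proves our main result.

> **Theorem 2 [Geometric convergence of the CM bootstrap].** Consider any connected graph with $L\ge1$ loops and positive integer propagator powers, any kinematic point satisfying eq. (2.2), and any $D_0<D_*$.
>
> (a) If $p(D_0)=0$, which holds with finitely many exceptions, there are $C$ and $r<1$ such that, for all large $N$, every feasible point of Program A satisfies $|w(z_*)-I(z_*)|\le Cr^N$.
>
> (b) For every $D_0$ and every $J\ge p(D_0)$, there are $C$ and $r<1$ such that, for all large $N$, every feasible point of Program B satisfies
> $$|w^{(j)}(z_*)-I^{(j)}(z_*)|\le Cr^N\qquad\text{for }0\le j\le J-p(D_0).$$
>
> The same estimates hold for any fixed mass derivative, that is, for the integrals with raised propagator powers.

The number of unknowns does not depend on $N$. A certified precision of $d$ digits therefore requires $N=O(d)$ and $O(d^{\,n+1})$ linear inequalities. Further valid constraints, such as Hankel inequalities, can only tighten the bounds.

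Ultraviolet-divergent integrals are covered as well. For $D_0\ge D_*$ we apply eq. (2.8) until the dimension is below $D_*$. Each Laurent coefficient then becomes a finite combination of derivatives of coefficients bounded in part (b), with rational prefactors. If these have poles at $z_*$, we expand along a generic line through $z_*$, where the Laurent coefficient is holomorphic by Appendix A, and keep the constant term.

We defined $W$ by all differential equations of $I$, but the proof needs less. It applies to any system of finite rank with regular singularities that is satisfied by $I$ and implies the equations used in steps 3 and 4 of Section 3.1.

## 4 Multi-loop application: equal-mass banana integrals

For the $L$-loop banana integral $f(x)$ in $D=2$, with unit masses and powers, independent masses are unnecessary. Here $n=L+1$, $\omega=1$, and $f$ is the integral of $1/F$ over the simplex. With $\sigma=x+n^2$,

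$$
F=\Pi\Big[\sigma+\Big(\sum_e\alpha_e\sum_e\alpha_e^{-1}-n^2\Big)\Big].
$$

The inner bracket is non-negative, by the Cauchy–Schwarz inequality, and takes all values in $[0,\infty)$. Fix a Euclidean point, $\sigma_*=x_*+n^2>0$, and set $\hat w=y_0^{-1}w(\sigma_*y_1/y_0-n^2)$. Then

$$
\hat f=\int_0^1\frac{d\varrho(t)}{(1-t)y_0+ty_1},\qquad a_{(i,j)}(f)=\binom{i+j}j\int_0^1(1-t)^i\,t^j\,d\varrho(t), \tag{4.1}
$$

where $t=\sigma_*\Pi/F$ and $\varrho$ is a positive measure whose support is all of $[0,1]$.

### 4.1 Solutions of the differential equation

Put $s=-x$ and define the Bessel integrals

$$
X_a=\int_0^\infty t\,I_0(\sqrt s\,t)\,I_0(t)^aK_0(t)^{n-a}\,dt\quad(0\le a<n/2),
$$
$$
Y_a=\int_0^\infty t\,K_0(\sqrt s\,t)\,I_0(t)^aK_0(t)^{n-a}\,dt\quad(1\le a\le n/2).
$$

We use the following results of Vanhove (ref. [15], Section 9) and Zhou (ref. [16], Lemma 4.2). One has $f=2^LX_0$. There is an operator $\mathcal V$ of order $L$ with polynomial coefficients, whose finite singular points are $s=0$ and $s=(n-2a)^2$. It maps $X_0$ and $Y_1$ to non-zero constants and annihilates the other $X_a$ and $Y_a$.

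In this section $W$ consists of the germs at $x_*$ with $\partial_s\mathcal Vw=0$. Program A is normalized by $\mathcal Vw=\mathcal Vf$, which is the tadpole term of the equation.

The series of $X_a$ at $s=0$ has positive coefficients. Its radius of convergence is $(n-2a)^2$, as the large-$t$ behaviour of the integrand shows. By Pringsheim's theorem, $X_a$ is singular at $s=(n-2a)^2$.

For $a<n/2$, the function $Y_a+\frac12X_a\log s$ is holomorphic at $0$. For even $n$, the remaining function $Y_{n/2}$ is not of the form $h_1+h_2\log s$ with holomorphic $h_1,h_2$. Indeed, $4\partial_ss\partial_s$ preserves this form and inserts a factor $t^2$ into the integrand. Since $I_0K_0\sim1/(2t)$, applying it $n$ times to $Y_{n/2}$ produces a power divergence as $s\to0^+$.

It follows that the $n$ functions $X_a,Y_a$ are a basis of solutions, and that the solutions holomorphic at $s=0$ are spanned by the $X_a$. The distinct singularities of the $X_a$ then imply:

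(∗∗) A solution that is analytic along $0\le s\le(L-1)^2$, that is, along $4L\le\sigma\le(L+1)^2$, is a multiple of $f$.

### 4.2 Exact rate of convergence

Let $\Delta_N$ be the diameter of the feasible set in $W$, and define

$$
\rho=\max_{\sigma\in\{4L,\,(L+1)^2\}}\frac{|\sigma_*-\sigma|}{\sigma_*+\sigma},\qquad \rho_{\rm S}=\max_{\sigma\in\{4L,\,(L+1)^2\}}\frac{|\sqrt{\sigma_*}-\sqrt\sigma|}{\sqrt{\sigma_*}+\sqrt\sigma}. \tag{4.2}
$$

1. *Upper bound.* Let $u(\zeta)=\hat w(1+\zeta,1-\zeta)$, so that $\sigma=\sigma_*(1-\zeta)/(1+\zeta)$. For feasible $w$, the sum rule gives $|u_l|\le w(x_*)$ for $l\le N$. If $\rho<r<1$, the disc $|\zeta|<r$ covers the interval in (∗∗), so $S_r$ corresponds to the multiples of $f$. The Lemma and the normalization give $\|w-f\|\le Cr^Nw(x_*)$. As in Section 3.3, it follows that $\Delta_N=O(r^N)$.

2. *The coefficients of $f$ are not exponentially small.* Let $l=i+j\ge1$, $t_0=j/l$ and $0<\delta<1$. The binomial weight in eq. (4.1) is at least $1/(l+1)$ at $t_0$. On the interval $[(1-\delta)t_0,(1-\delta)t_0+\delta]$ it is therefore at least $(1-\delta)^l/(l+1)$. The $\varrho$-measure of intervals of length $\delta$ is bounded below, so
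$$
a_k(f)\ge c_\delta\,\frac{(1-\delta)^{|k|}}{|k|+1},\qquad c_\delta>0. \tag{4.3}
$$

3. *Lower bound.* Assume $\rho>0$, and consider the interval $\frac{1-\rho}{1+\rho}<\sigma/\sigma_*<\frac{1+\rho}{1-\rho}$. It either ends at $(L+1)^2$ or begins at $4L$. In the first case take $h=Y_1-cf$, with $c$ such that $\mathcal Vh=0$. In the second take $h=X_1$, or $h=(x(x+4))^{-1/2}$ if $L=1$. Then $h\neq0$ solves the homogeneous equation and is analytic on the interval. As all singular points are real, $h$ extends to the corresponding annulus, slit along the negative $\sigma$-axis. Hence $\hat h$ is holomorphic for $|y_i-1|<\rho$, and $|a_k(h)|\le Cr^{-|k|}$ for every $r<\rho$. By eq. (4.3), $f+\lambda h$ is feasible for $|\lambda|\le c'r^N(1-\delta)^N/(N+1)$. Letting $r\to\rho$ and $\delta\to0$ gives $\liminf\Delta_N^{1/N}\ge\rho$.

4. *Hankel constraints.* Suppose instead that the $a_{(0,l)}(w)$ with $l\le N$ are required to be moments of a positive measure $\varrho'$ on $[0,1]$. This is the condition expressed by Hankel and localizing matrices, as used in ref. [7]. Set $\sigma=\sigma_*(1-\zeta)^2/(1+\zeta)^2$. Up to order $\zeta^N$,
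$$
\frac{1-\zeta}{1+\zeta}\,w=\int_0^1\frac{(1-\zeta^2)\,d\varrho'(t)}{1-2(2t-1)\zeta+\zeta^2}.
$$
The kernel generates the Chebyshev polynomials, so these coefficients are bounded by $2w(x_*)$. The argument of step 1 applies with $\rho_{\rm S}$ in place of $\rho$.

We have thus shown the following.

> **Theorem 3 [Convergence rate for banana integrals].** For every $L\ge1$ and every $x_*>-(L+1)^2$, the feasible set of Program A shrinks to the banana integral, with
> $$\lim_{N\to\infty}\Delta_N^{1/N}=\rho<1.$$
> With Hankel constraints, $\limsup_N\Delta_N^{1/N}\le\rho_{\rm S}$.

The best point is $\sigma_*=2\sqrt L\,(L+1)$, where $\rho=(\sqrt L-1)^2/(\sqrt L+1)^2$. At four loops this gives $\rho=1/9$ at $x_*=-5$, outside the two-sided window of ref. [5].

### 4.3 Why the mixed derivatives are needed

Suppose that only the signs of the $x$-derivatives of $w$ are imposed. Then the solution is not unique, even at infinite order, in two regions.

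- *$x_*<-(L+1)^2/2$.* The Taylor series of $Y_1$ at $x_*$ has radius at least $|x_*|>\sigma_*$. By eq. (4.3), $f+\lambda(Y_1-cf)$ satisfies all constraints for small $|\lambda|$.

- *$x_*>-(L-1)^2$.* For $L\ge2$ the function $X_1$ is CM in this region. For $x\le0$ this follows from its series. For $x>0$, note that $K_0(t)$ and $I_0(t)K_0(t)=\int_0^\infty kJ_0(k)^2\,dk/(k^2+t^2)$ are positive superpositions of Gaussians $e^{-\beta t^2}$. The same then holds for $I_0K_0^L$, and each Gaussian contributes $e^{-x/(4\beta)}/(2\beta)$ to $X_1$. Thus $f+\lambda X_1$ is feasible for all $\lambda\ge0$. For $L=1$ we use $(x(x+4))^{-1/2}$ instead.

Convergence therefore requires $-(L+1)^2/2\le x_*\le-(L-1)^2$, and this interval is empty for $L\ge6$. It matches the bubble window $(-2,0)$ of ref. [5], and the upper endpoints $-1,-4,-9$ found there at two, three and four loops. Our negative statement concerns constraints on the integral with unit powers alone, whereas ref. [5] also constrains the other basis integrals.

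## 5 Discussion and outlook

We have shown that a linear program, built from differential equations at one point and normalized by tadpoles, determines any scalar integral with massive propagators, to any order in $\epsilon$. Its bounds are rigorous at each order and converge geometrically. Homogeneity turns positivity into a bound on Taylor coefficients, this bound enforces analyticity in a tube, and analyticity identifies the Schwinger integrand.

The result also supplies boundary values for scattering kinematics. Each monomial of $F_0$ is a monomial of $U$ times one parameter, so eq. (2.2) holds for arbitrary real external invariants once the masses are large enough. Continuation along a fixed path in the masses is linear in $w$. The error therefore remains $O(r^N)$ at any regular point reached in this way.

Our results are analytic, and we make no claim about running times. Three questions remain open.

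- *Fewer variables.* Theorem 2 uses differential equations in independent masses, which are expensive to derive. Theorem 3 shows that one ratio can suffice. A graph-theoretic criterion for when masses may be identified would be valuable.
- *Explicit rates.* For general graphs our proof gives no value for $r$. It would be interesting to read it off from the Landau singularities, as in eq. (4.2).
- *Massless propagators.* These violate eq. (2.2) and are not covered. Ref. [3] gives a massless family for which analyticity along a line leaves many constants free, so the exponent conditions used there may need a counterpart in terms of positivity.

## A Finite rank and regular singularities

We derive the facts used in Section 2.2, including at special values of $D_0$. Up to an invertible factor independent of $z$, $I$ is the integral of

$$\Phi=\prod_e\alpha_e^{\nu_e-1}\;U^{\omega-D/2}F^{-\omega}$$

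over the simplex $\sum_e\alpha_e=1$. Let $z\in\mathcal H$. In each Hepp sector, $\Pi$ and $U$ are monomials in the $n-1$ sector variables times non-vanishing analytic functions [13], and every sector variable divides $\Pi$. The ratio $F/U$ is analytic there, because each monomial of $F$ is divisible by a monomial of $U$. It has positive real part by eq. (2.2). In particular, $I$ continues meromorphically in $D$, with Laurent coefficients holomorphic in $\mathcal H$.

Introduce a regulator $t$. Let $\xi$ be a polynomial in $\alpha$, $1/(\Pi UF)$, $\epsilon$ and $t$, with coefficients rational in $z$. Expand $\int\Phi\,\Pi^t\,\xi$ to order $\epsilon^J$. By the sector decomposition, the result converges for large $\operatorname{Re}t$ and continues meromorphically in $t$, with poles of order at most $n-1+J$. Let $\langle\xi\rangle$ be its coefficient of $t^0$.

Then $\langle1\rangle=\int\Phi$. Moreover, $\langle\xi\rangle$ vanishes if $t^{n+J}$ divides $\xi$. It also vanishes if the integrand is a total derivative, since there are no boundary terms for large $\operatorname{Re}t$.

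Hence $\langle\cdot\rangle$ is defined on the top algebraic de Rham cohomology of the family $\{\sum_e\alpha_e=1,\ \Pi UF\ne0\}$ over $z$-space, and it commutes with $z$-derivatives. The coefficients of this cohomology are the polynomials in $\epsilon,t$ modulo $\epsilon^{J+1}$ and $t^{n+J}$, with connection $d+d\log(\Phi\,\Pi^t)$. This connection has finite rank. It is regular, because its connection form is a constant-matrix combination of $d\log$ forms.

We now use three results of Deligne (ref. [17], Chapter II, §§4, 6 and 7):

- Over a Zariski-open subset of the base, the cohomology of a regular connection has finite rank and its Gauss–Manin connection is regular.
- Regularity passes to subconnections and quotients.
- Solutions of a regular connection have moderate growth, which is the content of eq. (2.7).

The span of the $\epsilon^j\partial_z^kI$ is a quotient of the subconnection generated by the classes $\epsilon^j$. This proves eqs. (2.6) and (2.7).

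Finally, take $J=0$ and treat $D$ as an indeterminate. The cohomology is then finite-dimensional over the rational functions of $D$ and $z$. After clearing denominators, its linear relations hold for the integrals at every $D<D_*$. This is the finiteness used for eq. (2.8); see also refs. [10, 18].
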